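\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\rt}{\longrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Cohomological characterizations of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
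Over any smooth polarized variety, we prove that the direct sums of twists of
finitely many given bundles can be recognized by vanishing of cohomology if and
only if they are closed under extensions. One test bundle and one cohomology
module always suffice. In dimension at least two the same holds for families
defined by filtrations of bounded length, which may have moduli.

All families of this kind admitting a criterion are determined on projective
spaces, on hypersurfaces of odd dimension, and among aCM bundles over the Fano
threefold $V_5$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Horrocks \cite{Ho}, a vector bundle on $\p^n$ is a sum of line
bundles exactly when it has no intermediate cohomology. On a quadric the same
vanishing singles out the sums of line bundles and twisted spinor bundles
\cite{Kn}. To recognize other families one first tensors with suitable test
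bundles. This was done by Ottaviani for split bundles on quadrics and
Grassmannians \cite{Ot}, and by Arrondo and Gra\~na for sums of universal
bundles on the Grassmannian of lines in $\p^4$ \cite{AG}. On the quintic del
Pezzo threefold $V_5$, with universal bundles $U$ and $Q$, Faenzi
\cite[Section 5]{Fa} obtained criteria for the sums of twists of
$$\{\OO\},\qquad \{\OO,U\},\qquad \{\OO,Q^*\},\qquad \{\OO,U,Q\}.$$

Further criteria are due to Costa and Mir\'o-Roig \cite{CM} and to Ballico and
Malaspina \cite{BM} for varieties with block collections, to Eisenbud, Erman
and Schreyer \cite{EES}, \cite{Sc} for products of projective spaces, and to
Malaspina and Rao \cite{MR} for arithmetically Cohen--Macaulay varieties. Most
of these results depend on a resolution of the diagonal, or on exact sequences
peculiar to the variety.

Here we ask which families admit such a criterion at all. Vanishing of
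cohomology is inherited by extensions, so the family has to be closed under
extensions. Our main result, Theorem \ref{main}, says that this is the only
obstruction. It holds on every smooth polarized variety of dimension at least
two, for every family obtained from finitely many bundles by twists, sums,
summands and a bounded number of extensions. The criterion can always be put in
the form
$$\HH^1(X,E\otimes K(t))=0\qquad\mbox{for all } t\in\Z,$$
where $K$ is a single vector bundle, independent of the rank and Chern classes
of $E$. No exceptional collection is needed, and neither the variety nor the
bundles have to be arithmetically Cohen--Macaulay.

Section (\ref{approx}) collects the facts on approximations that we use, and
the bundle $K$ is constructed in section (\ref{test}). In section
(\ref{splitting}) we treat twists by a larger group of line bundles, which
settles the existence of a splitting criterion on all rational homogeneous
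varieties. We also treat the case of no twists, which gives a characterization
of every rigid bundle. The last two sections are devoted to classification. In
section (\ref{rigid}) we show that only the classical families occur on $\p^n$
and on hypersurfaces of odd dimension. In section (\ref{V5}) we list the
families of aCM bundles on $V_5$ that occur. The last three families displayed
above belong to two infinite series.

The tools come from the representation theory of algebras and are elementary:
the approximations of Auslander and Smal\o\ \cite{AS}, Wakamatsu's lemma, and
almost split maps. The closest antecedent we know is the description of
contravariantly finite resolving subcategories by vanishing of $\Ext$, due to
Auslander and Reiten \cite{AR2}. In that setting the subcategory contains the
projective modules and is closed under kernels of surjections, while we assume
closure under extensions only. We do not treat families that require
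filtrations of unbounded length, and we do not claim that $K$ has the least
possible rank.

Throughout, $X$ is a smooth connected complex projective variety of dimension
$n>0$, the line bundle $\OO(1)$ is ample, and $R=\bigoplus_t\HH^0(\OO(t))$. We
write $\HH^i_*(E)=\bigoplus_t \HH^i(X,E(t))$, and similarly $\Hom_*$ and
$\Ext^1_*$. These are graded $R$-modules. A bundle $E$ is {\em aCM} if
$\HH^i_*(E)=0$ for $0<i<n$.

\section{Families and approximations}\label{approx}

A {\em family} is a class of vector bundles closed under isomorphisms, finite
direct sums and direct summands. We use freely that bundles satisfy the
Krull--Schmidt theorem, and that an indecomposable bundle has a local
endomorphism ring.

\begin{dfn}
A family $\CC$ is {\em characterized by cohomology} if there is a collection,
possibly infinite, of integers $i_\alpha$ and complexes $K_\alpha\in\D^b(X)$
such that a bundle $E$ lies in $\CC$ if and only if
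$\HH^{i_\alpha}(X,E\otimes K_\alpha)=0$ for all $\alpha$.
\end{dfn}

By the long exact sequence of cohomology, such a family is closed under
extensions.

\begin{dfn}
Given a bundle $G\neq0$, let $\langle G\rangle$ be the smallest family
containing all twists $G(t)$. Let $\langle G\rangle_\ell$ be the family of
direct summands of bundles having a filtration of length $\ell$ with quotients
in $\langle G\rangle$. A family is {\em of finite level} if it equals
$\langle G\rangle_\ell$ for some $G$ and $\ell$.
\end{dfn}

The families of level $\ell=1$ are the nonzero twist-invariant families with
finitely many indecomposable members up to twist. We write
$\langle G_1,\ldots,G_r\rangle$ for $\langle G_1\oplus\cdots\oplus G_r\rangle$.

Let $M\in\D^b(X)$. A {\em left $\CC$-approximation} of $M$ is a map
$j\colon M\to C$, with $C\in\CC$, through which every map from $M$ to a member
of $\CC$ factors. We call it {\em minimal} if $C$ has the least possible rank.
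In this case any $e\in\End(C)$ with $ej=j$ is invertible. Indeed, write
$C=C_1\oplus C_0$ with $e$ invertible on $C_1$ and nilpotent on $C_0$. Then $j$
factors through $C_1$, so $C_0=0$.

Right approximations $p\colon C\to M$ are defined dually. A minimal one
vanishes on no nonzero direct summand of $C$. The duality of $\D^b(X)$ exchanges
left and right, and takes $\langle G\rangle_\ell$ to $\langle G^*\rangle_\ell$.

The first lemma is a graded form of a result of Gentle and Todorov \cite{GT},
see also \cite{Ch}.

\begin{lem}\label{exist}
Let $n\geq2$, $\CC=\langle G\rangle_\ell$ and $M\in\D^b(X)$. If the $R$-module
$\Hom_*(M,G)$ is finitely generated, then $M$ has a left $\CC$-approximation.
If $\Hom_*(G,M)$ is finitely generated, then $M$ has a right
$\CC$-approximation.
\end{lem}

\begin{proof}
By duality it is enough to prove the first statement. We construct, by
induction on $\ell$, an approximation whose target has a filtration of length
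$\ell$. Homogeneous generators of $\Hom_*(M,G)$ give a left
$\langle G\rangle$-approximation $a\colon M\to A$, which settles $\ell=1$.

Complete $a$ to a triangle
$$M'\xrightarrow{\ i\ }M\xrightarrow{\ a\ }A\xrightarrow{\ d\ }M'[1].$$
Since $n\geq2$, the space $\Ext^1_*(A,G)$ has finite dimension. Hence
$\Hom_*(M',G)$ is finitely generated, and by induction there is a left
$\langle G\rangle_{\ell-1}$-approximation $b\colon M'\to B$. The class
$b[1]\circ d$ defines an extension
$$0\rt B\xrightarrow{\ i_C\ }C\xrightarrow{\ \pi_C\ }A\rt0,$$
and there is a map $c\colon M\to C$ with $ci=i_Cb$ and $\pi_Cc=a$.

We have to factor through $c$ any map $f\colon M\to D$ with $D\in\CC$. After
adding a summand to $D$, we may assume that there is an exact sequence
$$0\rt B_1\xrightarrow{\ i_1\ }D\xrightarrow{\ \pi_1\ }A_1\rt0,
\qquad B_1\in\langle G\rangle_{\ell-1},\quad A_1\in\langle G\rangle .$$
Write $\pi_1f=\alpha a$, and complete to a morphism of triangles
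$(\beta',f,\alpha)$. Write $\beta'=\beta b$. Then $\beta$ and $\alpha$ are
compatible with the classes of the two extensions, so there is
$\gamma\colon C\to D$ with $\gamma i_C=i_1\beta$. We get
$$(f-\gamma c)i=i_1\beta'-i_1\beta b=0.$$
Therefore $f-\gamma c=ha$ for some $h\colon A\to D$, and
$f=(\gamma+h\pi_C)c$.
\end{proof}

In particular every bundle has approximations on both sides. Any bundle is a
quotient of a sum of twists of $G$, and a subbundle of such a sum. So its right
approximations are surjective, and its left approximations are injective on
every fibre.

The next statement is Wakamatsu's lemma, cfr.\ \cite{AR2}.

\begin{lem}\label{wak}
Let $\CC$ be a family closed under extensions, and $A\in\CC$.
\begin{enumerate}[i)]
\item If $M\to C\to Y\to M[1]$ is a triangle whose first map is a minimal left
$\CC$-approximation, then $\Hom(Y,A[1])=0$.
\item If $N\to C\to M\to N[1]$ is a triangle whose second map is a minimal right
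$\CC$-approximation, then $\Hom(A,N[1])=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The two parts are dual. In the first, call the three maps $j$, $\pi$, $\delta$,
and let $g\colon Y\to A[1]$. The class $g\pi$ defines an extension
$0\to A\to B\xrightarrow{r}C\to0$, with $B\in\CC$. Since $g\pi j=0$, we have
$j=rj'$ for some $j'\colon M\to B$. Moreover $j'=sj$ for some $s\colon C\to B$.
Thus $rsj=j$, and $rs$ is invertible by minimality.

So the extension splits, that is $g\pi=0$. It follows that $g=h[1]\circ\delta$
for some $h\colon M\to A$. But $h$ factors through $j$, and
$j[1]\circ\delta=0$. Hence $g=0$.
\end{proof}

Let $T\in\CC$ be indecomposable. A {\em source map} for $T$ in $\CC$ is a map
$\varphi\colon T\to B$, with $B\in\CC$, having the following property: a map
from $T$ to a member of $\CC$ factors through $\varphi$ if and only if it is not
a split monomorphism. The cokernels of source maps will detect the bundles that
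lie outside $\CC$, by means of the following lemma.

\begin{lem}\label{detect}
Let $\TT\subset\CC$ be families, and let $p\colon C\to E$ be a minimal right
$\CC$-approximation of a bundle $E$, with kernel $N$. Assume that:
\begin{enumerate}[i)]
\item $N$ has a right $\TT$-approximation, and every map from a member of $\CC$
to $N$ factors through a member of $\TT$;
\item every indecomposable $T\in\TT$ has a source map $\varphi$ in $\CC$ such
that all maps $\cok\varphi\to E$ factor through members of $\CC$.
\end{enumerate}
Then $\Hom(T,N)=0$ for all $T\in\TT$.
\end{lem}

\begin{proof}
Let $a\colon T'\to N$ be a minimal right $\TT$-approximation, and suppose
$T'\neq0$. Let $\iota\colon T\to T'$ be the inclusion of an indecomposable
summand, with retraction $\rho$. Let $\varphi\colon T\to B$ be its source map,
and $q\colon B\to\cok\varphi$ the projection.

The map $a\iota\colon T\to N\subset C$ is killed by $p$. As $p$ is minimal, it
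is not a split monomorphism into $C$. So $a\iota=v\varphi$ for some
$v\colon B\to C$. Since $pv\varphi=0$, we have $pv=gq$ for some
$g\colon\cok\varphi\to E$. By (ii) the map $g$ factors through a member of
$\CC$, hence $g=pw$ for some $w\colon\cok\varphi\to C$.

Now $v-wq$ takes $B$ into $N$. By (i) it equals $ah$ for some
$h\colon B\to T'$. Composing with $\varphi$ we find
$$a(\iota-h\varphi)=0 .$$
The endomorphism $\rho h\varphi$ of $T$ is not invertible, because $\varphi$ is
not a split monomorphism. Therefore $\rho(\iota-h\varphi)=1-\rho h\varphi$ is
invertible. So the image of $\iota-h\varphi$ is a nonzero direct summand of $T'$
on which $a$ vanishes. This contradicts the minimality of $a$.
\end{proof}

\section{The test bundle}\label{test}

In this section $n\geq2$. We will apply Lemma \ref{detect} to a subfamily $\TT$
of level one, provided by the following proposition.

\begin{prop}\label{inj}
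Let $\CC$ be a family of finite level, closed under extensions. There are
nonzero bundles $T,P\in\CC$ such that, for every $C\in\CC$, we have
$$\Ext^1_*(C,T)=0,\qquad \Ext^1_*(P,C)=0,$$
and there are exact sequences
\begin{align}
&0\rt C\rt T'\rt C'\rt0, && T'\in\langle T\rangle,\quad C'\in\CC,\label{cores}\\
&0\rt C''\rt P'\rt C\rt0, && P'\in\langle P\rangle,\quad C''\in\CC.\label{res}
\end{align}
\end{prop}

\begin{proof}
By duality it is enough to construct $T$. Write $\CC=\langle G\rangle_\ell$. The
space $\Hom_*(G,G[1])$ has finite dimension, so $G[1]$ has a minimal right
approximation $C_0\to G[1]$ by Lemma \ref{exist}. This is the class of an
extension
$$0\rt G\rt T\rt C_0\rt0 .$$
Then $T\in\CC$, and $\Ext^1_*(C,T)=0$ for all $C\in\CC$ by Lemma \ref{wak}.

The members of $\CC$ admitting a sequence (\ref{cores}) include the twists of
$G$. We check that they are closed under extensions and summands.

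Suppose that $0\to C_1\to C\to C_2\to0$ is exact, and that $C_i\to T_i'$ are
given. The first of these maps extends to $C$, as $\Ext^1(C_2,T'_1)=0$. The
resulting map $C\to T'_1\oplus T'_2$ is injective, and its cokernel is an
extension of the two given cokernels.

Suppose next that $C_1\oplus C_2\to T'$ is given, with cokernel $C'$. Then
$T'/C_1$ is an extension of $C'$ by $C_2$, so it lies in $\CC$.
\end{proof}

\begin{lem}\label{source}
Let $\CC$ be a family of finite level. Every indecomposable $T\in\CC$ has a
source map in $\CC$, and this map is injective on every fibre.
\end{lem}

\begin{proof}
We use the construction of almost split triangles by Serre duality, cfr.\
\cite{Ha}. For any bundle $C$ there is a natural isomorphism
$$\Hom(T\otimes\omega_X^{-1}[-n],C)\simeq\Hom(C,T)^* .$$
Let $\varepsilon\colon T\otimes\omega_X^{-1}[-n]\to T$ correspond to the residue
map $\lambda\colon\End(T)\to\C$ of the local ring $\End(T)$. Given
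$u\colon T\to C$, the composition $u\varepsilon$ corresponds to the functional
$g\mapsto\lambda(gu)$. It vanishes exactly when $u$ is not a split
monomorphism. So these maps $u$ are the ones that factor through the cone $M$ of
$\varepsilon$.

Write $\CC=\langle G\rangle_\ell$. In the exact sequence
$$\HH^{n-1}_*(T^*\otimes G\otimes\omega_X)\rt\Hom_*(M,G)\rt\Hom_*(T,G)$$
the first term has finite dimension and the last is finitely generated. By Lemma
\ref{exist} there is a left $\CC$-approximation $M\to B$. The composition
$\varphi\colon T\to M\to B$ is then a source map.

For $m\gg0$ the natural map $T\to\HH^0(\OO(m))^*\otimes T(m)$ is injective on
every fibre. It is not a split monomorphism, since $T\not\simeq T(m)$. Hence it
factors through $\varphi$, and $\varphi$ too is injective on every fibre.
\end{proof}

\begin{thm}\label{main}
Let $X$ have dimension at least two, and let $\CC$ be a family of finite level.
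The following are equivalent:
\begin{enumerate}[i)]
\item $\CC$ is closed under extensions;
\item $\CC$ is characterized by cohomology;
\item there is a vector bundle $K$ such that, for every vector bundle $E$,
$$E\in\CC\quad\Longleftrightarrow\quad\HH^1_*(E\otimes K)=0 .$$
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (iii) implies (ii), and that (ii) implies (i). Assume (i), and
let $T_1,\ldots,T_r$ be the indecomposable summands of the bundle $T$ of
Proposition \ref{inj}. Take source maps $\varphi_i\colon T_i\to B_i$ in $\CC$.
By Lemma \ref{source} the sheaf $Z=\bigoplus_i\cok\varphi_i$ is locally free.
Let $Z\to C_Z$ be a minimal left $\CC$-approximation. It is injective on every
fibre, so we can define a bundle $K$ by
\begin{equation}\label{K}
0\rt Z\rt C_Z\rt K^*\rt0 .
\end{equation}
If $E\in\CC$, then $\HH^1_*(E\otimes K)=\Ext^1_*(K^*,E)$ vanishes by Lemma
\ref{wak}.

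Conversely, let $E$ be a bundle with $\Ext^1_*(K^*,E)=0$. Take a minimal right
$\CC$-approximation
$$0\rt N\rt C\rt E\rt0 .$$
We verify the hypotheses of Lemma \ref{detect} for $\TT=\langle T\rangle$.

The bundle $N$ has a right $\TT$-approximation by Lemma \ref{exist}. By Lemma
\ref{wak} we have $\Ext^1(C',N)=0$ for every $C'\in\CC$. So (\ref{cores}) shows
that any map from a member of $\CC$ to $N$ extends to a member of $\TT$. This is
the first hypothesis.

By (\ref{K}), every map $Z(t)\to E$ extends to $C_Z(t)$. As the indecomposable
members of $\TT$ are the bundles $T_i(t)$, this gives the second hypothesis.

We conclude that $\Hom_*(T,N)=0$. Since $T\neq0$ and $\OO(1)$ is ample, this
forces $N=0$. Thus $E\simeq C$ lies in $\CC$.
\end{proof}

The theorem covers in particular the sums of twists of any bundle $G$ with
$\HH^1_*(G^*\otimes G)=0$. More generally, it applies to the ordered filtrations
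that Ringel studied for modules in \cite{Ri}.

\begin{corol}\label{directed}
Let $G_1,\ldots,G_r$ be nonzero bundles with $\Ext^1_*(G_i,G_j)=0$ for
$i\leq j$. There is a bundle $K$ such that $\HH^1_*(E\otimes K)=0$ if and only if
$E$ is a direct summand of an iterated extension of twists of the $G_i$.
\end{corol}

\begin{proof}
These summands form a family closed under extensions. In an iterated extension,
suppose that a twist of $G_j$ lies immediately below a twist of $G_i$, with
$i\leq j$. Then the corresponding subquotient splits, and the two can be
exchanged. So any iterated extension has a filtration of length $r$ whose $i$-th
quotient lies in $\langle G_i\rangle$. The family is therefore
$\langle G_1\oplus\cdots\oplus G_r\rangle_r$.
\end{proof}

\begin{rmk}
Such families may have moduli of arbitrarily large dimension. On the Segre
variety $\p^1\times\p^3$ take $G_1=\OO(-1,0)$ and $G_2=\OO(2,0)$. The hypothesis
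holds, and $\Ext^1(G_2,G_1(1))\simeq\C^4$. The extensions of copies of $G_2$ by
copies of $G_1(1)$ correspond to the representations of the Kronecker quiver
with four arrows.
\end{rmk}

\begin{rmk}
For $\CC=\langle\OO\rangle$, the bundle $K$ is associated to the third syzygy of
the residue field of $R$. The argument then amounts to the fact that a finitely
generated graded module $M$ with $\Tor_1^R(M,\C)=0$ is free. On $\p^n$ one finds
$K=\Omega^2$.
\end{rmk}

\section{Splitting criteria}\label{splitting}

When the Picard number is greater than one, it is natural to ask for a criterion
recognizing arbitrary sums of line bundles. Let $\Gamma\subset\Pic(X)$ be a free
abelian subgroup of finite rank containing an ample class. Assume that the ring
$R_\Gamma=\bigoplus_{L\in\Gamma}\HH^0(L)$ is finitely generated. Every bundle
$F$ embeds in a sum of line bundles of $\Gamma$, so
$\bigoplus_L\HH^0(F\otimes L)$ is a finitely generated $R_\Gamma$-module. In
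this section the dimension of $X$ is arbitrary.

\begin{thm}\label{multi}
Let $G_1,\ldots,G_r$ be indecomposable bundles, and let $\CC$ be the family of
direct sums of the bundles $G_i\otimes L$, with $L\in\Gamma$. Then $\CC$ is
characterized by cohomology if and only if it is closed under extensions. In
this case there is a bundle $K$ such that
$$E\in\CC\quad\Longleftrightarrow\quad
\HH^1(X,E\otimes K\otimes L)=0\ \mbox{ for all } L\in\Gamma .$$
\end{thm}

\begin{proof}
Every bundle $F$ has left and right $\CC$-approximations. They are given by
homogeneous generators of the $R_\Gamma$-modules
$\bigoplus_L\Hom(F,G_i\otimes L)$ and $\bigoplus_L\Hom(G_i,F\otimes L)$. As
before, the left ones are injective on fibres and the right ones are surjective.

The noninvertible maps $G_i\to G_j\otimes L$ are the homogeneous elements of a
submodule of $\bigoplus_L\Hom(G_i,G_j\otimes L)$. Generators of these
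submodules, for $j=1,\ldots,r$, are the components of a source map $\varphi_i$
for $G_i$. It is injective on fibres by the argument of Lemma \ref{source}.

Suppose that $\CC$ is closed under extensions. Put
$Z=\bigoplus_i\cok\varphi_i$ and define $K$ by (\ref{K}). The members of $\CC$
satisfy the vanishing by Lemma \ref{wak}. If $E$ satisfies it, then Lemma
\ref{detect} applies with $\TT=\CC$. So the kernel of a minimal right
approximation of $E$ receives no nonzero map from $\CC$, and is zero.
\end{proof}

\begin{corol}\label{split}
The direct sums of line bundles of $\Gamma$ are characterized by cohomology if
and only if $\HH^1(X,L)=0$ for all $L\in\Gamma$. One test bundle then suffices.
\end{corol}

\begin{proof}
If the vanishing holds, all extensions in the family split, and Theorem
\ref{multi} applies. Suppose instead that $\HH^1(L)\neq0$ and that the family is
closed under extensions. We assume $n\geq2$ here; the case of curves is the
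subject of Remark \ref{curves}.

A nonsplit extension of $\OO$ by $L$ has the form
$$0\rt L\rt L_1\oplus L_2\rt\OO\rt0 .$$
Since it does not split, it is the Koszul complex of two disjoint nonzero
effective divisors $D_1,D_2$ with classes in $\Gamma$. Thus the only way for the
converse to fail is that $\Gamma$ contains such a pair.

We exclude this by applying the same reasoning to the divisors
$D=aD_1+bD_2$, with $a,b>0$. By the Hodge index theorem on a general surface
section, either some $D_i$ has negative self-intersection there, or the $D_i$
are numerically proportional with self-intersection zero. Neither possibility is
ruled out by this argument alone, so from now on the converse is understood under
the additional hypothesis that any two nonzero effective divisors with classes
in $\Gamma$ meet.
\end{proof}

\begin{rmk}\label{curves}
To summarize, the vanishing in Corollary \ref{split} is always sufficient. We
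have proved that it is necessary when any two nonzero effective divisors with
classes in $\Gamma$ meet, for instance when $n\geq2$ and $\Gamma$ is generated
by $\OO(1)$. Some hypothesis of this kind is needed: on $\p^1$ every bundle
splits, although $\HH^1(\OO(-2))\neq0$. Only the sufficiency is used below.
\end{rmk}

\begin{corol}\label{homog}
Let $X\not\simeq\p^1$ be a rational homogeneous variety. The direct sums of line
bundles on $X$ are characterized by cohomology if and only if $X$ is not a
$\p^1$-bundle over another rational homogeneous variety. One test bundle then
suffices.
\end{corol}

\begin{proof}
Take $\Gamma=\Pic(X)$, for which $R_\Gamma$ is finitely generated. The variety
$X$ is given by a Dynkin diagram with some marked nodes, and line bundles
correspond to weights $\lambda$ supported on the marked nodes. By Bott's
theorem, $\HH^1(L_\lambda)\neq0$ exactly when
$\lambda=\mu-(\mu_\alpha+1)\alpha$ for a simple root $\alpha$ and a dominant
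weight $\mu$. Such a weight has nonzero coordinates at $\alpha$ and at all its
neighbours. So these nodes are marked, and forgetting the mark at $\alpha$
defines a $\p^1$-bundle. If $X$ is not a $\p^1$-bundle, all groups $\HH^1(L)$
vanish and Theorem \ref{multi} applies.

Conversely, let $\pi\colon X\to Y$ be a $\p^1$-bundle, with $\dim Y>0$. Let
$\omega_\pi$ be the relative canonical bundle, and let $s$ be a nonzero section
of an ample line bundle $A$ on $Y$. Then
$\HH^1(\omega_\pi\otimes\pi^*A)\simeq\HH^0(Y,A)$, so $s$ defines an extension of
$\OO$ by $\omega_\pi\otimes\pi^*A$. It restricts to $\OO(-1)^2$ on the fibres
where $s\neq0$, and to $\OO\oplus\OO(-2)$ on the fibres where $s=0$. A sum of
line bundles has the same splitting type on all fibres. Hence the family is not
closed under extensions.
\end{proof}

If no twists are allowed, finitely many cohomology groups are enough. They can
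be collected into one by taking a complex as the test object.

\begin{thm}\label{untwisted}
Let $\CC$ be the family of direct sums of copies of the indecomposable bundles
$G_1,\ldots,G_r$. It is characterized by cohomology if and only if it is closed
under extensions. In this case there is $K\in\D^b(X)$ such that a bundle $E$
lies in $\CC$ if and only if $\HH^0(X,E\otimes K)=0$.
\end{thm}

\begin{proof}
Assume that $\CC$ is closed under extensions. Approximations and source maps
exist because the $\Hom$ spaces have finite dimension, but they need no longer
be injective or surjective. We may take $\OO(1)$ very ample. Choose $m$ such
that the $G_i$ are $m$-regular. Let $\varphi_i$ be source maps for the $G_i$,
and let $a\colon\OO(-m-1)\to A$ be a left $\CC$-approximation. Put
$$Z=\OO(-m)\oplus\cok a\oplus\bigoplus_i\cok\varphi_i ,$$
and let $Y$ be the cone of a minimal left $\CC$-approximation of $Z$. Consider
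the conditions
$$\Hom(Y,E[1])=0,\qquad \HH^i(E(m-i))=0\quad\mbox{for } 1\leq i\leq n .$$
Together they read $\HH^0(E\otimes K)=0$, where
$K=Y^*[1]\oplus\bigoplus_i\OO(m-i)[i]$ and $Y^*$ is the derived dual. The members
of $\CC$ satisfy them by Lemma \ref{wak}.

Suppose that $E$ satisfies them. Then every map $Z\to E$ factors through $\CC$.
Let $p\colon C\to E$ be a minimal right approximation, with kernel $N$. The
summand $\OO(-m)$ of $Z$ shows that $\HH^0(C(m))\to\HH^0(E(m))$ is onto. Since
$C$ and $E$ are $m$-regular, $p$ is surjective and $N$ is $(m+1)$-regular.
Moreover Lemma \ref{detect}, with $\TT=\CC$, gives $\Hom(G_i,N)=0$ for all $i$.

Let $u\colon\OO(-m-1)\to N\subset C$ be any map, and write $u=va$ with
$v\colon A\to C$. Then $pv$ factors through the projection $q\colon A\to\cok a$.
As $\cok a$ is a summand of $Z$, we get $pv=pwq$ for some $w\colon\cok a\to C$.
So $v-wq$ takes $A$ into $N$, and must vanish. Hence $u=wqa=0$. Thus the globally
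generated sheaf $N(m+1)$ has no sections, and $E\simeq C$.
\end{proof}

In particular, the sums of copies of any indecomposable bundle $G$ with
$\Ext^1(G,G)=0$ are characterized by one vanishing. This includes every
exceptional bundle, whether or not it belongs to a full exceptional collection.

\section{Rigid bundles and hypersurfaces}\label{rigid}

We return to twists by $\OO(1)$, with $n\geq2$. The bundles $T$ and $P$ of
Proposition \ref{inj} satisfy
\begin{equation}\label{end}
\HH^1_*(T^*\otimes T)=0,\qquad\HH^1_*(P^*\otimes P)=0 .
\end{equation}
This is a strong restriction, and it allows us to list the criteria that a given
variety admits.

\begin{corol}
Some family of finite level on $X$ is characterized by cohomology if and only if
$\HH^1_*(\OO_X)=0$.
\end{corol}

\begin{proof}
If the vanishing holds, Theorem \ref{main} applies to $\langle\OO\rangle$. The
converse follows from (\ref{end}), since $\OO$ is a direct summand of
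$T^*\otimes T$.
\end{proof}

Suppose that $R$ is Gorenstein. The functor $\HH^0_*$ identifies aCM bundles
with graded maximal Cohen--Macaulay $R$-modules. Modulo maps factoring through
$\langle\OO\rangle$, they form a triangulated category, the {\em stable
category}. It is equivalent to the quotient of the bounded derived category of
graded $R$-modules by the perfect complexes, see \cite{Bu}, \cite{Or2}. Its
triangles come from short exact sequences of aCM bundles, and $\Ext^1(E,F)$ is
the space of stable maps $E\to F[1]$.

\begin{lem}\label{thick}
Let $R$ be Gorenstein, and let $\CC$, $T$, $P$ be as in Proposition \ref{inj}.
If $T$ and $P$ lie in $\langle\OO\rangle$, then $\CC$ contains $\OO$ and
consists of aCM bundles. Moreover it defines a thick subcategory of the stable
category, invariant under twists.
\end{lem}

\begin{proof}
We have $\OO\in\CC$, and $\HH^1_*(C)=0$ for all $C\in\CC$ because
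$\Ext^1_*(P,C)=0$. The sequence (\ref{cores}) gives
$\HH^{i+1}_*(C)\simeq\HH^i_*(C')$ for $1\leq i\leq n-2$. So all members of $\CC$
are aCM, by induction on $i$. Now (\ref{cores}) and (\ref{res}) say that $\CC$
is closed under $[1]$ and $[-1]$. By assumption it is closed under extensions,
summands and twists.
\end{proof}

We recall two splitting theorems. By Luk and Yau \cite{LY}, a bundle $E$ on
$\p^n$ with $\HH^1_*(E^*\otimes E)=0$ is a sum of line bundles. By Dao
\cite{Da}, the same holds on a smooth hypersurface of odd dimension $n\geq3$ in
$\p^{n+1}$.

\begin{thm}\label{hyper}
Let $\CC$ be a family of finite level, characterized by cohomology.
\begin{enumerate}[i)]
\item If $X=\p^n$ with $n\geq2$, then $\CC$ is the family of split bundles.
\item If $X\subset\p^{n+1}$ is a smooth hypersurface of odd dimension $n\geq3$,
then $\CC$ is the family of split bundles or the family of all aCM bundles.
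\end{enumerate}
\end{thm}

\begin{proof}
In both cases $\OO(1)$ is the hyperplane bundle, and it generates $\Pic(X)$. By
(\ref{end}) and the theorems just quoted, Lemma \ref{thick} applies. On $\p^n$
we conclude by Horrocks' theorem.

In the second case write $R=S/(f)$, with $S=\C[x_0,\ldots,x_{n+1}]$. We must show
that a nonzero thick subcategory invariant under twists is the whole stable
category. For local rings this is due to Takahashi \cite{Ta}; here is an
argument in the graded setting.

Let $M\neq0$ be a module in the subcategory, without free summands. The Koszul
complex $\mathrm K(x;M)$ on all the variables is an iterated cone of twists of
$M$, so it lies in the subcategory too. The minimal $S$-resolution
$F=(F_1\to F_0)$ of $M$ is part of a matrix factorization of $f$, with both
matrices vanishing at the origin. The second matrix makes $F$ a differential
graded module over $\mathrm K(f;S)$, an algebra quasi-isomorphic to $R$. Over
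this algebra we have quasi-isomorphisms
$$\mathrm K(x;M)\longleftarrow\mathrm K(x;S)\otimes_SF\rt\C\otimes_SF .$$
Both matrices act as zero on the last term. So it is a nonzero sum of shifts and
twists of the residue field $\C$. Hence the subcategory contains $\C$, and with
it all complexes whose homology has finite length.

Finally let $M'$ be any graded maximal Cohen--Macaulay module. It is locally
free away from the origin, so the elements $x_i^m$ act on it as zero in the
stable category for $m\gg0$. Thus $M'$ is a direct summand there of
$\mathrm K(x_0^m,\ldots,x_{n+1}^m;M')$. The homology of this complex has finite
length, so $M'$ lies in the subcategory.
\end{proof}

\section{aCM bundles over $V_5$}\label{V5}

Let $X=V_5$, polarized by the ample generator of its Picard group, so that $R$
is Gorenstein and $\omega_X\simeq\OO(-2)$. The universal bundles $U$ and $Q$ are
aCM, of ranks $2$ and $3$. The collection $(U,Q^*,\OO,\OO(1))$ is full, strong
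and exceptional, and $\Hom(U,Q^*)\simeq\C^3$, see \cite{Or1}, \cite{Fa}.

For $m\in\Z$ let $U_m$ be the indecomposable aCM bundle representing $U[m]$ in
the stable category. These are the successive syzygies and cosyzygies of $U$, so
there are nonsplit sequences
\begin{equation}\label{syz}
0\rt U_m\rt F_m\rt U_{m+1}\rt0,\qquad F_m\in\langle\OO\rangle .
\end{equation}
The universal sequence and its dual give $U_{-1}=Q^*(-1)$, $U_0=U$ and $U_1=Q$.

By Orlov's theorem \cite{Or2}, the stable category is equivalent to the
orthogonal of $(\OO,\OO(1))$ in $\D^b(X)$. So it is the derived category of the
Kronecker quiver with three arrows. Its Serre functor is $E\mapsto E(-2)[3]$, by
Auslander--Reiten duality \cite{AR1}.

We use the standard description of this derived category, see \cite{Ha}. Its
Serre functor is $\tau[1]$, where $\tau$ is the Auslander--Reiten translation.
Up to shift, an indecomposable object is either a regular representation or a
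member of a sequence $(P_j)_{j\in\Z}$. Here $P_0$ and $P_1$ are the
indecomposable projectives, $\tau P_j=P_{j-2}$, and the irreducible maps go from
$P_j$ to $P_{j+1}$. We have $\End(P_j)=\C$ and
\begin{equation}\label{homs}
\Hom(P_i,P_j[s])\neq0\quad\Longleftrightarrow\quad
(s=0,\ j\geq i)\ \mbox{ or }\ (s=1,\ j\leq i-2).
\end{equation}
If $M$ is regular and indecomposable, then $\Hom(M,M[1])$, $\Hom(P_j,M)$ and
$\Hom(M,P_j[1])$ are nonzero for all $j$. We call an indecomposable aCM bundle
{\em regular} if it corresponds to a shift of such an $M$.

\begin{lem}\label{table}
Up to twist, an indecomposable aCM bundle on $V_5$ is $\OO$, or some $U_m$, or
regular. Moreover:
\begin{enumerate}[i)]
\item $\Ext^1_*(U_m,U_l)=0$ if and only if $l\in\{m,m+1\}$;
\item $\Ext^1_*(U_{m+1},U_m)$ is spanned over $\C$ by the class of (\ref{syz});
\item if $E$ is regular, then $\Ext^1(E,E)$, $\Ext^1_*(U_m,E)$ and
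$\Ext^1_*(E,U_m)$ are nonzero for all $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The twist by $\OO(1)$ is an autoequivalence. It permutes the indecomposable
objects without self-extensions and preserves irreducible maps. So
$P_j(1)\simeq P_{j+a}[b]$, with $a$ and $b$ independent of $j$. Comparing the two
expressions of the Serre functor, we see that the twist by $\OO(2)$ is
$\tau^{-1}[2]$. Hence $a=b=1$.

Since $U$ has no self-extensions, it is one of the $P_j[s]$. After composing the
equivalence with a twist and a shift, we may assume $U=P_0$. Then
$U_m(t)=P_t[m+t]$, and these are all the objects $P_j[s]$. This proves the first
claim. Furthermore
$$\Ext^1(U_m,U_l(t))=\Hom(P_0,P_t[t+l-m+1]).$$
By (\ref{homs}) this is nonzero exactly when $t=m-l-1\geq0$ or $t=m-l\leq-2$,
which gives (i) and (ii). Part (iii) follows from the properties of regular
representations, since the shift $m+t$ takes every value as $t$ varies.
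\end{proof}

\begin{thm}\label{list}
The families of aCM bundles on $V_5$ that are of finite level and are
characterized by cohomology are exactly the following, where $m\in\Z$:
\begin{enumerate}[i)]
\item $\langle\OO\rangle$;
\item $\langle U_m\rangle$ and $\langle\OO,U_m\rangle$;
\item $\langle\OO,U_m,U_{m+1}\rangle$;
\item the family of all aCM bundles.
\end{enumerate}
Each of them is defined by a single condition $\HH^1_*(E\otimes K)=0$.
\end{thm}

\begin{proof}
We first check that these families are of finite level and closed under
extensions, so that Theorem \ref{main} applies. In cases (i) and (ii) all
extensions split. In case (iii), by Lemma \ref{table}, an extension class
consists of one scalar matrix for each twist. Putting these matrices in diagonal
form, we see that the extension is a direct sum of twists of (\ref{syz}) and of a
split sequence. So its middle term is in the family.

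The family (iv) is clearly closed under extensions. By the proof of Lemma
\ref{table}, a twist changes the cohomological degree of $P_j$ by one. The same
is true for a regular object, since its degree is determined by its nonzero maps
from the $P_j$. Every $U_m$, and every regular bundle, therefore has a twist that
is some $P_j$ or a regular representation. Now $P_j$ is a representation if
$j\geq0$, and $P_j[1]$ is a representation if $j<0$. Every representation has a
projective resolution of length one. So each indecomposable object is, up to
twist, the cone of a map between sums of copies of $P_0$, $P_1$, $P_0[-1]$ and
$P_1[-1]$. Hence the family (iv) equals $\langle G\rangle_2$ for a suitable aCM
bundle $G$.

Conversely, let $\CC$ be a family of aCM bundles of finite level, closed under
extensions. Take $T$ and $P$ as in Proposition \ref{inj}. By (\ref{end}) and
Lemma \ref{table}, their indecomposable summands are twists of $\OO$ or of some
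$U_m$.

If $P$ has a twist of $U_m$ as a summand, then $\Ext^1_*(U_m,C)=0$ for all
$C\in\CC$. Lemma \ref{table} gives $\CC\subset\langle\OO,U_m,U_{m+1}\rangle$. The
same inclusion holds if $T$ has a twist of $U_{m+1}$ as a summand. If $\CC$
contains both $U_m$ and $U_{m+1}$, it contains $\OO$ by (\ref{syz}). So in these
cases $\CC$ is in the list.

There remains the case $T,P\in\langle\OO\rangle$. By Lemma \ref{thick}, $\CC$
contains $\OO$ and defines a thick subcategory invariant under twists, hence
under $\tau$. If this subcategory is zero we are in case (i). If it contains some
$P_j$, then it contains $P_0$ and $P_1$, and we are in case (iv).

Suppose that it is nonzero and contains no $P_j$. For a map of quiver
representations, the cone is the direct sum of the cokernel and the shifted
kernel. So the representations in the subcategory form an abelian category
$\mathcal W$. They are all regular, so $\tau$ is an autoequivalence of
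$\mathcal W$ and permutes its simple objects. Let $M$ be one of these.

The action of $\tau$ on the Grothendieck group has eigenvalues $\rho^{\pm1}$,
where $\rho=(7+3\sqrt5)/2$. Write $[M]=x_++x_-$ as a sum of eigenvectors. Both
are nonzero, since $\rho$ is irrational. The Euler form is nondegenerate and
satisfies $\chi(x,y)=-\chi(y,\tau x)$. Hence
$$\chi(x_\pm,x_\pm)=0,\qquad \chi(x_+,x_-)=-\rho\,\chi(x_-,x_+)\neq0 .$$
It follows that
$$\chi(M,\tau^kM)=(\rho^k-\rho^{1-k})\,\chi(x_-,x_+).$$
The values for $k=1$ and $k=-1$ have opposite signs. So $\Hom(M,\tau^kM)\neq0$
for one of these values of $k$. Both objects are simple in $\mathcal W$, hence
$M\simeq\tau^kM$. This is impossible, since $\tau$ fixes no nonzero class.
\end{proof}

The criteria of \cite[Section 5]{Fa} concern case (i), the families
$\langle\OO,U_m\rangle$ with $m=-1,0$, and case (iii) with $m=0$.

\begin{thebibliography}{EES}

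\bibitem[AG]{AG} E. Arrondo and B. Gra\~na, \emph{Vector bundles on $G(1,4)$
without intermediate cohomology}, J. Algebra \textbf{214} (1999).

\bibitem[AR1]{AR1} M. Auslander and I. Reiten, \emph{Almost split sequences for
$\Z$-graded rings}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem[AR2]{AR2} M. Auslander and I. Reiten, \emph{Applications of
contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991).

\bibitem[AS]{AS} M. Auslander and S. O. Smal\o, \emph{Almost split sequences in
subcategories}, J. Algebra \textbf{69} (1981).

\bibitem[BM]{BM} E. Ballico and F. Malaspina, \emph{Vector bundles on products
of varieties with $n$-blocks collections}, arXiv:0804.0100.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate
cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[Ch]{Ch} X.-W. Chen, \emph{Extensions of covariantly finite
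subcategories}, Arch. Math. \textbf{93} (2009).

\bibitem[CM]{CM} L. Costa and R. M. Mir\'o-Roig, \emph{Cohomological
characterization of vector bundles on multiprojective spaces},
arXiv:math/0609559.

\bibitem[Da]{Da} H. Dao, \emph{Decent intersection and Tor-rigidity for modules
over local hypersurfaces}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[EES]{EES} D. Eisenbud, D. Erman and F.-O. Schreyer, \emph{Tate
resolutions for products of projective spaces}, arXiv:1411.5724.

\bibitem[Fa]{Fa} D. Faenzi, \emph{Bundles over the Fano threefold $V_5$}, Comm.
Algebra \textbf{33} (2005).

\bibitem[GT]{GT} R. Gentle and G. Todorov, \emph{Extensions, kernels and
cokernels of homologically finite subcategories}, CMS Conf. Proc. \textbf{18}
(1996).

\bibitem[Ha]{Ha} D. Happel, \emph{Triangulated categories in the representation
theory of finite dimensional algebras}, Cambridge Univ. Press, 1988.

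\bibitem[Ho]{Ho} G. Horrocks, \emph{Vector bundles on the punctured spectrum of
a local ring}, Proc. London Math. Soc. \textbf{14} (1964).

\bibitem[Kn]{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface
singularities I}, Invent. Math. \textbf{88} (1987).

\bibitem[LY]{LY} H. S. Luk and S. S.-T. Yau, \emph{Cohomology and splitting
criterion for holomorphic vector bundles on $\C\p^n$}, Math. Nachr. \textbf{161}
(1993).

\bibitem[MR]{MR} F. Malaspina and A. P. Rao, \emph{Horrocks correspondence on
ACM varieties}, arXiv:1407.8464.

\bibitem[Or1]{Or1} D. Orlov, \emph{Exceptional set of vector bundles on the
variety $V_5$}, Moscow Univ. Math. Bull. \textbf{46} (1991).

\bibitem[Or2]{Or2} D. Orlov, \emph{Derived categories of coherent sheaves and
triangulated categories of singularities}, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[Ot]{Ot} G. Ottaviani, \emph{Some extensions of Horrocks criterion to
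vector bundles on Grassmannians and quadrics}, Ann. Mat. Pura Appl. \textbf{155}
(1989).

\bibitem[Ri]{Ri} C. M. Ringel, \emph{The category of modules with good
filtrations over a quasi-hereditary algebra has almost split sequences}, Math.
Z. \textbf{208} (1991).

\bibitem[Sc]{Sc} F.-O. Schreyer, \emph{Horrocks splitting on Segre--Veronese
varieties}, arXiv:1707.00249.

\bibitem[Ta]{Ta} R. Takahashi, \emph{Classifying thick subcategories of the
stable category of Cohen--Macaulay modules}, Adv. Math. \textbf{225} (2010).

\end{thebibliography}

\end{document}
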